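\documentclass[leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{question}[theorem]{Question}

\newcommand{\F}{\mathbb{F}_2}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}

\title{Bit-Fixing Extractors at Every Tower Height}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every fixed $h$, we show that $k/(\log k)^{O(1)}$ almost uniform bits can be extracted from an $n$-bit string in which $k$ unknown positions are random and the others are fixed, even when $n$ is a tower of height $h$ in $k$. This answers a question raised by the work of Cohen and Shinkar and of Pudl\'ak and R\"odl. Beyond doubly exponential $n$, only $O(\log k)$ bits were previously known to be extractable. The proof rests on a many-colour stepping-up lemma that acts on the leading forms of polynomials over $\F$.
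\end{abstract}

\maketitle

\section{Introduction}

A \emph{$k$-subcube} of $\{0,1\}^n$ is obtained by assigning fixed values to all but $k$ coordinates, and the uniform distribution on it is an \emph{$(n,k)$-bit-fixing source}. A colouring $E:\{0,1\}^n\to\{0,1\}^m$ is an \emph{extractor} for these sources if its value is close to uniform on each of them. We shall ask for slightly more, and call $E$ \emph{$k$-balanced} if each colour has density $(1\pm 2^{-m})2^{-m}$ in each $k$-subcube. Such a colouring is an extractor with error at most $2^{-m}$, and every $k$-subcube sees all of its colours. Throughout, logarithms are binary, $T_1(x)=x$ and $T_{i+1}(x)=2^{T_i(x)}$.

The problem of how large $m$ can be goes back to the 1980s (see~\cite{CGHFRS}). A random colouring extracts nearly $k$ bits once $k$ is somewhat larger than $\log n$. Explicit constructions for polylogarithmic $k$ were given by Gabizon, Raz, and Shaltiel~\cite{GRSh} and by Rao~\cite{Rao}. Kamp and Zuckerman~\cite{KZ} noticed that $\Omega(\log k)$ bits can be extracted however large $n$ is, by counting the ones modulo a suitable integer. Reshef and Vadhan~\cite{RV} proved that a large class of streaming algorithms can do no better when $k$ is small.

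Cohen and Shinkar~\cite{CS} showed that both kinds of behaviour occur below $\log n$. If $k\geq(1+o(1))\log\log n$, then $k-O(1)$ bits can be extracted with constant error. If instead $n$ exceeds a tower whose height is a suitable polynomial in $k$, then Ramsey's theorem produces a subcube on which the colour depends only on the number of ones, so only $O(\log k)$ bits can be extracted. They asked what happens between these two ranges.

Pudl\'ak and R\"odl~\cite{PR} made substantial progress for \emph{zero-fixing} sources, those in which every fixed coordinate is $0$. Using stepping-up and shift graphs, they extracted $\Omega_h(k)$ bits from such sources when $n\leq T_h(k)$, and they left the extension to bit-fixing sources open. The obstacle is that the fixed ones may vastly outnumber the random ones, and the colouring cannot tell the two apart. A Ramsey problem with the same feature is studied in~\cite{PRS}. For $k=o(\log\log n)$ we know of no argument, explicit or not, that extracts more than $O(\log k)$ bits from bit-fixing sources. The basic question is therefore the following.

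\begin{question}\label{q:main}
Let $h$ be fixed and $n=T_h(k)$. Can one extract $\omega(\log k)$ bits from $(n,k)$-bit-fixing sources?
\end{question}

We show that one can, and that the output can be almost linear in $k$.

\begin{theorem}\label{thm:main}
There is $c>0$ with the following property. Let $h\geq1$, $2\leq k\leq n\leq T_h(k)$ and $0<\eps\leq 1/2$. For every positive integer
\[
m\leq \frac{(c\eps)^h\,k^{1-\eps}}{\log^{12}k},
\]
there is a $k$-balanced colouring $E:\{0,1\}^n\to\{0,1\}^m$. If $k\leq\log\log n$, then $E$ can be constructed and evaluated in deterministic time $n^{O(1)}$.
\end{theorem}

Taking $\eps=1/\log k$ answers Question~\ref{q:main}.

\begin{corollary}\label{cor:fixed}
For fixed $h$, large $k$ and $k\leq n\leq T_h(k)$, there is a $k$-balanced colouring of $\{0,1\}^n$ with $m=\Omega_h(k/\log^{h+12}k)$.
\end{corollary}

The height may also grow. Taking $h=\log^*n$ and $\eps=\eta/3$ gives the next statement.

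\begin{corollary}\label{cor:logstar}
For every $0<\eta<1$ there is $C$ such that, if $n\geq 2$ and $C^{\log^*n}\leq k\leq n$, then there is a $k$-balanced colouring of $\{0,1\}^n$ with $m\geq k^{1-\eta}$.
\end{corollary}

Thus the point at which the output jumps from logarithmic to polynomial in $k$ lies between a power of $\log^*n$ and $2^{O(\log^*n)}$. The previous upper bound was $(1+o(1))\log\log n$.

Our starting point is the work of Dubroff, Gir\~ao, Hurley, and Yap~\cite{DGHY}, who adapted the Erd\H{o}s--Hajnal stepping-up lemma (see~\cite{GRS}) to colourings in which every large set sees many colours. We borrow two of their ideas. The first is a dichotomy: a set with a long monotone $\delta$-sequence inherits many colours from the level below, while a set without one branches enough to produce many colours by its shape alone. The second is to step up along disjoint pairs of vertices, at the price of doubling the uniformity. A related dichotomy for the leaves of a binary tree is used in~\cite{PR}.

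To cope with the fixed ones, we step up polynomials rather than colourings. Fixing a variable to $1$ instead of $0$ changes only the lower-order terms of a polynomial, so any property certified by leading forms holds for all fixings at once. This leads to our main technical result.

\begin{theorem}\label{thm:poly}
There is $c_0>0$ with the following property. Let $h,k,n,\eps$ be as in Theorem~\ref{thm:main}, and put $M=\lfloor (c_0\eps)^hk^{1-\eps}/\log^{10}k\rfloor$. Then there is a polynomial map $F:\F^n\to\F^s$, with $s\leq 2(h+1)k^8$ and of degree at most $2^{h+5}\log k$, such that every value of $F$ has density at most $(h+1)(3/4)^M$ in every $k$-subcube.
\end{theorem}

The number of possible restrictions of $F$ to a $k$-subcube is bounded independently of $n$. Theorem~\ref{thm:main} will therefore follow by recolouring the values of $F$ at random.

\subsection{Outline}
Section~\ref{sec:combs} contains the facts we need about $\delta$-sequences. In Section~\ref{sec:forms} we bound the fibres of a polynomial map in terms of its leading forms, and we treat the branching side of the dichotomy. Section~\ref{sec:step} gives the stepping-up construction and the proof of Theorem~\ref{thm:poly}. Theorem~\ref{thm:main} is deduced in Section~\ref{sec:ext}, and we end with two open problems.

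\section{Monotone $\delta$-Sequences}\label{sec:combs}

Write $[L]=\{0,\dots,L-1\}$. A \emph{dyadic interval of level} $\lambda\geq0$ is a set $I=a2^{\lambda+1}+[2^{\lambda+1}]$, where $a\geq0$ is an integer. We denote its left and right halves by $I^-$ and $I^+$. Any two dyadic intervals are nested or disjoint. The \emph{hull} of a finite set of at least two non-negative integers is the smallest dyadic interval containing it. For $u\neq v$, let $\delta(u,v)$ be the level of the hull of $\{u,v\}$. This is the highest binary digit in which $u$ and $v$ differ.

A \emph{comb} of length $b\geq2$ is a sequence $(v_1,\dots,v_b)$ of distinct non-negative integers, not necessarily increasing, such that
\[
\delta(v_1,v_2)>\delta(v_2,v_3)>\dots>\delta(v_{b-1},v_b).
\]
Let $I_j$ be the hull of $\{v_j,v_{j+1}\}$. Then $I_{j+1}$ lies in the half of $I_j$ that contains $v_{j+1}$. It follows that
\begin{equation}\label{eq:comb}
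\text{the two halves of $I_j$ meet the comb in $\{v_j\}$ and $\{v_{j+1},\dots,v_b\}$,}
\end{equation}
and that no other dyadic interval meets the comb in both of its halves. We call a family of combs \emph{separated} if their hulls are pairwise disjoint.

For the rest of the paper, fix $0<\eps\leq1/2$ and put $\gamma=1-\eps$ and $W=2^{1000}$. The following lemma is our form of the dichotomy. It says that a set contains a few long combs or many short ones.

\begin{lemma}\label{lem:combs}
Every finite set $X$ of at least $W$ non-negative integers contains separated combs of lengths $b_1,\dots,b_p\geq1000$ with
\[
\sum_a b_a^\gamma\geq\frac{\eps}{2W}|X|^\gamma.
\]
\end{lemma}

\begin{proof}
We use induction on $|X|$. Split $X$ between the halves of its hull, set aside the smaller part (breaking ties arbitrarily), and repeat with the larger part until one element $v$ remains. Let $Y_1,\dots,Y_q$ be the parts set aside. They partition $X\setminus\{v\}$, they have size at most $|X|/2$, and those with at least two elements have pairwise disjoint hulls. Moreover $q\geq\log|X|\geq1000$. Taking one element from each $Y_j$, followed by $v$, gives a comb of length $q+1$.

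If $q+1\geq\eps|X|/(2W)$, this comb suffices on its own. Otherwise, the sets $Y_j$ of size at least $W$ together contain at least $(1-\eps/2)|X|$ elements. Since $1-\eps/2\geq2^{-\eps}$, we have
\[
\sum_{j:\,|Y_j|\geq W}|Y_j|^\gamma\geq(1-\eps/2)|X|\cdot(|X|/2)^{-\eps}\geq|X|^\gamma,
\]
and we finish by applying the induction hypothesis to each of these sets.
\end{proof}

The \emph{trace} of a comb $(v_1,\dots,v_b)$ is the set $\{\delta(v_{3j-1},v_{3j}):1\leq j\leq b/3\}$, which has $\lfloor b/3\rfloor$ elements. Its \emph{thinned trace} is obtained by keeping each of these elements independently with probability $1/4$. Different combs are always thinned independently. Call a set \emph{large} if it has at least $15$ elements. For a list $\cX$ of sets, let $\|\cX\|$ be the sum of $|X|^\gamma$ over the large members of $\cX$.

\begin{lemma}\label{lem:thin}
Let $\cY$ be the list of thinned traces of combs of lengths $b_1,\dots,b_p\geq1000$, and let $B=\sum_a b_a^\gamma$. Then $\Pr(\|\cY\|<B/52)\leq e^{-B/832}$.
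\end{lemma}

\begin{proof}
The thinned trace of a comb of length $b\geq1000$ has expected size at least $b/13$. Call the comb \emph{bad} if this size is less than $b/26$. By Chernoff's inequality, this happens with probability at most $e^{-b/104}$. Let $U$ be the sum of $b_a^\gamma$ over the bad combs. Since $e^{-b/208}\leq\sqrt b/832$ for $b\geq1000$,
\[
\E e^{U/208}\leq\prod_a\bigl(1+e^{-b_a/208}\bigr)\leq e^{B/832}.
\]
Hence $\Pr(U\geq B/2)\leq e^{-B/832}$. A comb that is not bad has a large thinned trace, so $\|\cY\|\geq(B-U)/26$, and the lemma follows.
\end{proof}

\section{Leading Forms}\label{sec:forms}

For a finite set $V$, let
\[
\Lambda(V)=\F[x_v:v\in V]/(x_v^2:v\in V).
\]
We identify the elements of $\Lambda(V)$ with multilinear polynomials. Every element with zero constant term has square zero, and every proper ideal is nilpotent. For $S\subseteq V$, the restriction $f|_S\in\Lambda(S)$ is obtained by setting the variables outside $S$ to zero. Given a family $\cF\subseteq\Lambda(V)$, write $(\cF)$ for the ideal it generates and define
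\[
\kappa(\cF)=2^{-|V|}\dim\bigl(\Lambda(V)/(\cF)\bigr).
\]
Enlarging $\cF$ cannot increase $\kappa(\cF)$.

\subsection{Fibres and Specialization}
The first lemma is a standard Hilbert function bound, of the kind used by Smolensky~\cite{Smo}. We include its short proof.

\begin{lemma}\label{lem:fibre}
Let $f_1,\dots,f_s\in\Lambda(V)$ be homogeneous of degrees $d_1,\dots,d_s\geq1$, where the zero form is allowed. Let $g_i:\F^V\to\F$ be the sum of $f_i$ and any polynomial of degree less than $d_i$. Then every value of $(g_1,\dots,g_s)$ has density at most $\kappa(f_1,\dots,f_s)$ in $\F^V$.
\end{lemma}

\begin{proof}
After changing the constant terms, we may consider the common zero set $Z$ of the $g_i$. Choose a set $\mathcal B$ of monomials that forms a basis of $\Lambda(V)/(f_1,\dots,f_s)$. Any monomial $\mu$ of degree $d$ can be written in $\Lambda(V)$ as $\mu=b+\sum_i q_if_i$, where $b$ is in the span of $\mathcal B$ and $q_i$ is homogeneous of degree $d-d_i$.

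Multiplying in the ring of functions on $\F^V$, rather than in $\Lambda(V)$, changes $q_if_i$ only by terms of degree less than $d$. The same is true of replacing $f_i$ by $g_i$. So on $Z$ the function $\mu-b$ agrees with a polynomial of degree less than $d$. By induction on $d$, the set $\mathcal B$ spans all functions on $Z$, and hence $|Z|\leq|\mathcal B|$.
\end{proof}

The next lemma lets us impose relations within small blocks of variables, and then treat one surviving expression from each block as a new variable. The cost is that only a random subset of the new variables is available.

\begin{lemma}\label{lem:spec}
Let $\cF=(f_i)$ be a family in $\Lambda(V)$.
\begin{enumerate}
\item[(a)] For every $S\subseteq V$, we have $\kappa(\cF)\leq\kappa(\cF|_S)$.
\item[(b)] Let $V=V_0\cup V_1\cup\dots\cup V_p$ be a partition. For $1\leq u\leq p$, let $J_u$ be an ideal of $\Lambda(V_u)$, and let $y_u\in\Lambda(V_u)\setminus J_u$ have zero constant term. Let $J$ be the ideal generated by $J_1,\dots,J_p$ and the variables indexed by $V_0$. Suppose that $\cG=(g_i)$ is a family in $\Lambda(\{1,\dots,p\})$ with $f_i\equiv g_i(y_1,\dots,y_p)\pmod J$ for all $i$. Then
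\[
\kappa(\cF)\leq\E\,\kappa(\cG|_S),
\]
where $S$ contains each $u\in\{1,\dots,p\}$ independently with probability $2^{1-|V_u|}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We begin in the setting of (b). Let $J_0$ be the ideal of $\Lambda(V_0)$ generated by its variables, and put
\[
R_u=\bigoplus_{j\geq0}J_u^j/J_u^{j+1},\qquad R=R_0\otimes R_1\otimes\dots\otimes R_p.
\]
The $\Lambda(V)$-module $R$ is the direct sum of the factors in a filtration of $\Lambda(V)$ by ideals, so it has dimension $2^{|V|}$. For an ideal $K$ and modules $Q'\subseteq Q$ with quotient $Q''$, the sequence $Q'/KQ'\to Q/KQ\to Q''/KQ''\to0$ is exact. Applying this along the filtration with $K=(\cF)$ gives
\[
\dim\bigl(\Lambda(V)/(\cF)\bigr)\leq\dim\Bigl(R\Big/\sum_if_iR\Bigr).
\]
Since $JR=0$, each $f_i$ acts on $R$ as $g_i(y_1,\dots,y_p)$.

As $y_u^2=0$, the space $R_u$ splits under $y_u$ into Jordan blocks of sizes one and two. There is at least one block of size two, because $y_u\cdot1\neq0$ in $\Lambda(V_u)/J_u$. So the blocks of size two account for a proportion $\pi_u\geq2^{1-|V_u|}$ of $\dim R_u$. Under the action of $y_1,\dots,y_p$, the space $R$ therefore splits into copies of the modules $\Lambda(S)$, on which $y_u$ acts as zero for $u\notin S$. The copies with a given $S$ account for a proportion $\prod_{u\in S}\pi_u\prod_{u\notin S}(1-\pi_u)$ of $\dim R$. This proves (b) with the probabilities $\pi_u$ in place of $2^{1-|V_u|}$.

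Part (a) is the special case in which $V_1,\dots,V_p$ are the singletons of $S$, each $J_u$ is zero, and so each $\pi_u$ equals $1$. By (a), the quantity $\kappa(\cG|_S)$ can only increase when $S$ shrinks. We may thus lower the probabilities, which gives (b) as stated.
\end{proof}

\subsection{Words and Commutators}
Fix $k\geq2$. Let $t$ be the least positive integer with $2^{t-1}\geq\log k$, and put $r=2^t$, so that $r\leq4\log k$. We use words in four non-commuting letters $A_0,A_1,A_2,A_3$, and declare every word of length greater than $r$ to be zero. There are at most $2\cdot4^r\leq2k^8$ remaining words. The letter $A_j$ has \emph{weight} $2^j$, and the weight of a word is the sum of the weights of its letters.

A \emph{series} on $V$ is an expression
\[
\Pi=1+\sum_w f_w\,w,
\]
where $w$ ranges over the non-empty words and each \emph{coefficient} $f_w\in\Lambda(V)$ has zero constant term. Series are multiplied by concatenating words, with variables commuting with letters. We say that $\Pi$ has \emph{degree} $D$ if each $f_w$ is homogeneous of degree $D$ times the weight of $w$. When $\kappa$ is applied to one or more series, it refers to the family of all their coefficients.

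For a list $\cX=(X_1,\dots,X_p)$ of subsets of $V$, define
\[
\Pi[\cX]=\Pi|_{X_1}\,\Pi|_{X_2}\cdots\Pi|_{X_p},
\]
where \emph{each factor uses its own copy of the variables}. Let $e_j$ denote the $j$-th elementary symmetric polynomial. Our basic series, defined on any set and of degree $1$, is
\[
\Sigma=1+e_1A_0+e_2A_1+e_4A_2+e_8A_3.
\]
A single copy of $\Sigma$ carries at most four bits. A long product carries far more, because it records the order of its factors. We read off this information with nested commutators, a device familiar from Barrington's theorem~\cite{Bar}.

\begin{proposition}\label{prop:base}
Let $1\leq M\leq k$. If $\cX$ has at least $2^{14}r^9M$ large members, then $\kappa(\Sigma[\cX])\leq(3/4)^M$.
\end{proposition}

\begin{proof}
For a sequence $\mathbf Z=(Z_1,\dots,Z_p)$ of $\F$-linear combinations of non-empty words, put $\Gamma(\mathbf Z)=(1+z_1Z_1)\cdots(1+z_pZ_p)$, where $z_1,\dots,z_p$ are variables. Let $K(\mathbf Z)=\E\,\kappa(\Gamma(\mathbf Z'))$, where the subsequence $\mathbf Z'$ keeps each term independently with probability $1/2$.

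Write $[X,Y]=XY+YX$. Let $\mathcal L_0$ be the set of four letters, and let $\mathcal L_{j+1}$ consist of the elements $[X,Y]$ for unordered pairs of distinct $X,Y\in\mathcal L_j$. By induction, $\mathcal L_j$ is a linearly independent set of combinations of words of length $2^j$, since the products $XY$ with $X,Y\in\mathcal L_j$ are then linearly independent. We have $|\mathcal L_1|=6$ and $|\mathcal L_{j+1}|\geq|\mathcal L_j|^2/3$, so $|\mathcal L_t|\geq3\cdot2^{2^{t-1}}\geq k$.

Let $\mathbf Z_t$ be a sequence of $M$ distinct members of $\mathcal L_t$. These involve only words of length $r$, so $\Gamma(\mathbf Z')=1+\sum_u z_uZ_u'$ for any subsequence $\mathbf Z'$. By linear independence, the coefficients of this series span all the variables. Hence
\begin{equation}\label{eq:top}
K(\mathbf Z_t)=\E\,2^{-|\mathbf Z'|}=(3/4)^M.
\end{equation}

Given a sequence $\mathbf Z_{j+1}$ in $\mathcal L_{j+1}$, form $\mathbf Z_j$ by replacing each term $[X,Y]$ with $128$ consecutive copies of the quadruple $(X,Y,X,Y)$. We claim that
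\begin{equation}\label{eq:down}
K(\mathbf Z_j)\leq K(\mathbf Z_{j+1}).
\end{equation}
Modulo the ideal $(z_1+z_3,z_2+z_4)$, which does not contain $z_1z_2$, we have
\[
(1+z_1X)(1+z_2Y)(1+z_3X)(1+z_4Y)\equiv1+z_1z_2[X,Y].
\]
A quadruple is kept in full by the random subsequence of $\mathbf Z_j$ with probability $2^{-4}$. Apply Lemma~\ref{lem:spec}(b) with the full quadruples as blocks and all other variables in $V_0$. Altogether, each quadruple leaves a factor $1+z[X,Y]$ independently with probability $2^{-7}$. So each term of $\mathbf Z_{j+1}$ is represented at least once with probability $1-(1-2^{-7})^{128}>1/2$, independently of the other terms. Deleting surplus factors by Lemma~\ref{lem:spec}(a) proves~\eqref{eq:down}.

Now $\mathbf Z_0$ is a sequence of $512^tM=r^9M$ letters. By Lemma~\ref{lem:spec}(a), we may assume that $\cX$ consists of exactly $2^{14}r^9M$ sets of size $15$. Assign $2^{14}$ consecutive sets to each term of $\mathbf Z_0$, in order. If $X_u$ is assigned to the letter $A_j$, let $y_u=e_{2^j}\in\Lambda(X_u)$, and let $J_u$ be generated by the other three of $e_1,e_2,e_4,e_8$. The product of these three annihilates $J_u$. It does not annihilate $y_u$, since
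\[
e_1e_2e_4e_8=\binom31\binom73\binom{15}7e_{15}=e_{15}\neq0.
\]
Thus $y_u\notin J_u$, and $\Sigma|_{X_u}\equiv1+y_uA_j\pmod{J_u}$.

In Lemma~\ref{lem:spec}(b), each of these factors is kept with probability $2^{-14}$. So each term of $\mathbf Z_0$ is represented with probability greater than $1/2$, and as before we get $\kappa(\Sigma[\cX])\leq K(\mathbf Z_0)$. Together with~\eqref{eq:top} and~\eqref{eq:down}, this completes the proof.
\end{proof}

\section{Stepping Up with Fixed Coordinates}\label{sec:step}

Given a series $\Pi=1+\sum_wf_ww$ on $[L]$, we define a series $\Pi^\uparrow$ on $[2^L]$. For a dyadic interval $I\subseteq[2^L]$, let
\[
\xi_I=\Bigl(\sum_{u\in I^-}x_u\Bigr)\Bigl(\sum_{v\in I^+}x_v\Bigr).
\]
This is the sum of $x_ux_v$ over the pairs with hull $I$, and it will stand in for the variable indexed by the level of $I$. A \emph{chain} is a non-empty family $\mathcal C$ of nested dyadic intervals. Its members have distinct levels, which form a set $\lambda(\mathcal C)\subseteq[L]$. For $f=\sum_{S}a_S\prod_{j\in S}x_j\in\Lambda([L])$ with zero constant term, put
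\[
f^I=\sum_{\mathcal C}a_{\lambda(\mathcal C)}\prod_{I'\in\mathcal C}\xi_{I'},
\]
where the sum is over the chains whose largest member is $I$. Finally, set $Q_I=\sum_wf_w^I\,w$ and
\begin{equation}\label{eq:lift}
\Pi^\uparrow=1+\sum_{p\geq1}\ \sum_{I_1<\dots<I_p}Q_{I_1}\cdots Q_{I_p}.
\end{equation}
Here $I_1<\dots<I_p$ means that the intervals are pairwise disjoint and listed from left to right. If $\Pi$ has degree $D$, then $\Pi^\uparrow$ has degree $2D$.

\begin{lemma}[Stepping up]\label{lem:step}
Let $\Pi_1,\dots,\Pi_q$ be series on $[L]$, and let $\cX$ be a list of subsets of $[2^L]$. In each member of $\cX$ choose a possibly empty family of separated combs of length at least $3$. Let $\cY$ be the list of their thinned traces, ordered first by the member of $\cX$ and then from left to right. Then
\[
\kappa\bigl(\Pi_1^\uparrow[\cX],\dots,\Pi_q^\uparrow[\cX]\bigr)\leq\E\,\kappa\bigl(\Pi_1[\cY],\dots,\Pi_q[\cY]\bigr).
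\]
\end{lemma}

\begin{proof}
Deleting up to two terms from the end of each comb, we may assume that all lengths are divisible by $3$. This preserves the traces and the separation. Cut each comb into consecutive triples. For a triple $(a,b,c)=(v_{3j-2},v_{3j-1},v_{3j})$, take the ideal generated by $x_a+x_b+x_c$ and the element $y=x_bx_c$, which is not in that ideal. Let $J$ be generated by these ideals and by all variables outside the combs. Then the variables of any one comb sum to zero modulo $J$.

Fix a member $X$ of $\cX$. We compute $\xi_I|_X$ modulo $J$. If $I$ is not contained in the hull of any comb in $X$, then each half of $I$ contains all or none of each comb, so $\xi_I|_X\equiv0$. Suppose instead that $I$ lies in the hull of the comb $(v_1,\dots,v_b)$. Then $I$ meets no other comb. By~\eqref{eq:comb}, we have $\xi_I|_X\equiv0$ unless $I$ is the hull of some $\{v_i,v_{i+1}\}$, in which case
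\[
\xi_I|_X\equiv x_{v_i}(x_{v_{i+1}}+\dots+x_{v_b})\equiv
\begin{cases}
x_{v_i}^2=0&\text{if }i\equiv1\pmod3;\\
x_{v_i}x_{v_{i+1}}&\text{if }i\equiv2\pmod3;\\
0&\text{if }i\equiv0\pmod3.
\end{cases}
\]
So exactly one interval survives for each triple, and for it $\xi_I|_X$ is congruent to the element $y$ of that triple.

The surviving intervals of one comb are nested, and their levels form its trace $Y$. Those of different combs are disjoint. Consequently, the chains of surviving intervals correspond exactly to the non-empty subsets of the individual traces. For any series $\Pi$ on $[L]$, summing $Q_I|_X$ over the surviving intervals of one comb therefore gives $\Pi|_Y-1$ modulo $J$, with the elements $y$ as its variables.

A term of~\eqref{eq:lift} uses at most one surviving interval from each comb. So if $Y_1,\dots,Y_p$ are the traces of the combs in $X$ from left to right, then
\[
\Pi^\uparrow|_X\equiv\Pi|_{Y_1}\cdots\Pi|_{Y_p}\pmod J,
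\]
again with the elements $y$ as variables. The ideal $J$ does not depend on $\Pi$. We multiply over the members of $\cX$ and apply Lemma~\ref{lem:spec}(b) with the triples as blocks. Each new variable is kept with probability $1/4$, as required.
\end{proof}

We now iterate this lemma. Each step leaves us with subsets of a universe that is exponentially smaller, but not too much of the total size is lost. At some step there must therefore be many sets, and then Proposition~\ref{prop:base} applies. Since this step depends on the subcube, we include one series for each possibility.

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
Let $c_0=(208\cdot2^{33}W^2)^{-1}$. We may assume that $M\geq1$. Put $L_0=n$ and $L_{i+1}=\max\{1,\lceil\log L_i\rceil\}$, so that $L_h\leq2\log k$. For $0\leq i\leq\ell\leq h$, define a series $\Pi_{i,\ell}$ on $[L_i]$ by
\[
\Pi_{\ell,\ell}=\Sigma,\qquad\Pi_{i,\ell}=\Pi_{i+1,\ell}^\uparrow\big|_{[L_i]}\quad\text{for }i<\ell.
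\]
Then $\Pi_{0,\ell}$ has degree $2^\ell$. The series $\Pi_{0,0},\dots,\Pi_{0,h}$ thus have at most $2(h+1)k^8$ coefficients in total, each homogeneous of a prescribed degree between $1$ and $2^h\cdot8r\leq2^{h+5}\log k$. Let $F$ be any map whose coordinates are these coefficients, each perturbed by arbitrary terms of lower degree.

For a list $\cX$ of subsets of $[L_i]$, write
\[
\kappa_i(\cX)=\kappa\bigl(\Pi_{i,i}[\cX],\dots,\Pi_{i,h}[\cX]\bigr).
\]
Put $N=2^{14}r^9M$ and $P_i=(208W/\eps)^{h-i}NWL_h$.

\begin{claim}\label{claim:ind}
If $\|\cX\|\geq P_i$, then $\kappa_i(\cX)\leq(h-i+1)(3/4)^M$.
\end{claim}

\begin{proof}
We use downward induction on $i$. If $\cX$ has at least $N$ large members, then $\kappa_i(\cX)\leq\kappa(\Sigma[\cX])\leq(3/4)^M$ by Proposition~\ref{prop:base}. This is always the case when $i=h$, as each member then contributes at most $L_h$ to $\|\cX\|$.

So suppose that $i<h$ and that there are fewer than $N$ large members. The members of size less than $W$ contribute at most $NW\leq P_i/2$ to $\|\cX\|$. Applying Lemma~\ref{lem:combs} to each of the others gives combs of lengths $b_a\geq1000$ with
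\[
B:=\sum_ab_a^\gamma\geq\frac{\eps P_i}{4W}=52P_{i+1}.
\]
Let $\cY$ be the list of their thinned traces, which are subsets of $[L_{i+1}]$. By Lemma~\ref{lem:thin},
\[
\Pr(\|\cY\|<P_{i+1})\leq e^{-P_{i+1}/16}\leq(3/4)^M.
\]
Discarding $\Pi_{i,i}$, and then applying Lemma~\ref{lem:step} and the induction hypothesis, we obtain
\[
\kappa_i(\cX)\leq\E\,\kappa_{i+1}(\cY)\leq(3/4)^M+(h-i)(3/4)^M.\qedhere
\]
\end{proof}

Now take a $k$-subcube, and let $V\subseteq[n]$ be its set of free coordinates. By the choice of $c_0$,
\[
15\leq P_0\leq(208W/\eps)^h\,2^{33}WM\log^{10}k\leq k^\gamma.
\]
So Claim~\ref{claim:ind} applies with $i=0$ to the list whose only member is $V$. On the subcube, the coordinate of $F$ that comes from a coefficient $f$ of prescribed degree $d$ equals $f|_V$ plus terms of degree less than $d$, whatever the fixed values are. Lemma~\ref{lem:fibre} now shows that every value of $F$ has density at most $(h+1)(3/4)^M$ in the subcube.
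\end{proof}

\section{Extractors}\label{sec:ext}

It remains to turn small fibres into equidistribution. We use the usual first moment argument for a small family of sources. For this argument in the setting of low-degree polynomial maps, see also~\cite{CGG}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Decreasing $h$ only weakens the condition on $m$, so we may assume that $h$ is minimal subject to $n\leq T_h(k)$. Let $F$, $s$ and $M$ be given by Theorem~\ref{thm:poly}. Put $d=\lfloor2^{h+5}\log k\rfloor$ and define $H$ by $2^{-H}=(h+1)(3/4)^M$.

There are at most $2^R$ polynomial maps $\F^k\to\F^s$ of degree at most $d$, where $R=s(k+1)^d$. Note that $\log R=O(2^h\log^2k)$, whereas $M\geq\lfloor(c_0/c)^hm\log^2k\rfloor$. So if $c$ is a sufficiently small absolute constant, then
\[
H\geq5m+\log R.
\]
Let $\mathcal D$ be the set of those maps all of whose values have density at most $2^{-H}$. It contains the restriction of $F$ to every $k$-subcube.

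Choose $G:\F^s\to\{0,1\}^m$ uniformly at random. Fix $\phi\in\mathcal D$ and a colour $z$, and let $p_a$ be the density of $\phi^{-1}(a)$. The density of $z$ under $G\circ\phi$ is $\sum_ap_a\mathbf 1[G(a)=z]$. This has mean $2^{-m}$, and $\sum_ap_a^2\leq2^{-H}$. By Hoeffding's inequality, it deviates from its mean by more than $2^{-2m}$ with probability at most
\[
2\exp\bigl(-2\cdot2^{H-4m}\bigr)\leq2\exp\bigl(-2^{m+1}R\bigr)<2^{-R-m}.
\]
There are at most $2^{R+m}$ pairs $(\phi,z)$, so some $G$ avoids all of these bad events. Then $E=G\circ F$ is $k$-balanced.

Finally, we bound the running time when $k\leq\log\log n$. Note that $m\geq1$ forces $2^h\leq k$. The sum~\eqref{eq:lift} is the value at $I=[2^L]$ of the recursion
\[
S_I=S_{I^-}S_{I^+}+Q_I,
\]
started from $S_{\{v\}}=1$, and there are at most $4^L$ chains. Since $\dim\Lambda([L_1])\leq2n$, all the series $\Pi_{i,\ell}$ with $i\geq1$ can be written out in time $n^{O(1)}$. In the last step, instead of expanding in $\Lambda([n])$, we run the recursion in $\F$ on the given input. This alters each coefficient only by terms of lower degree, which the definition of $F$ permits. The four coefficients of $\Pi_{0,0}$ can be evaluated directly. So $F$ can be evaluated in time $n^{O(1)}$.

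The map $G$ can be found by the method of conditional expectations in time $2^{O(R)}$. Indeed, every $p_a$ is a multiple of $2^{-k}$, so the conditional probability of each bad event can be computed exactly in time $2^{O(k)}$. If $h\leq4$, then $\log R=O(\log^2k)=o(\log\log n)$. If $h\geq5$, then $\log R=O(k\log^2k)$, while $\log\log n>2^k$ by the minimality of $h$. In both cases $R=O(\log n)$, which completes the proof.
\end{proof}

\section{Concluding remarks}

We have shown that fixed ones do not confine extraction to a doubly exponential range. At every fixed tower height, bit-fixing sources yield $k^{1-o(1)}$ bits, as zero-fixing sources do. Our bound does fall short of the zero-fixing result of~\cite{PR} by a polylogarithmic factor. The part of this factor that depends on $h$ arises in Lemma~\ref{lem:combs}, because Lemma~\ref{lem:step} cannot use a comb that lies above another one in the binary tree.

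\begin{problem}
For fixed $h$ and $n=T_h(k)$, can one extract $\Omega_h(k)$ bits from $(n,k)$-bit-fixing sources?
\end{problem}

There is also still a gap in the tower height. Corollary~\ref{cor:logstar} reaches height $\Omega(\log k)$, while the impossibility result of~\cite{CS} begins at height polynomial in $k$. Our construction cannot go beyond height $\log k$, since each step doubles the degree. Two of the three stepping-up statements in~\cite{DGHY} raise the uniformity by only one, and it would be interesting to find analogues of them for leading forms.

\begin{problem}
Is there a constant $C$ such that $k^{\Omega(1)}$ bits can be extracted from $(n,k)$-bit-fixing sources whenever $k\geq(\log^*n)^C$?
\end{problem}

\end{document}
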